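\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{From Subjective Exchange Ratios to Utility Maximization: A Short Proof of Hosoya's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosoya (2024) showed that a consumer with locally Lipschitz subjective exchange ratios behaves as a utility maximizer exactly when the weak weak axiom and Ville's axiom hold. We give a short, self-contained proof of all four parts of his theorem, including the uniqueness and smoothness of the utility function. Under Ville's axiom, the set of bundles reachable from a given bundle by improving trades has a continuously differentiable distance function, and the utility function is read off from it. We also rationalize the weak weak axiom alone by an explicit formula, which requires only continuity of the exchange ratios.
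\end{abstract}

\section{Introduction}
A consumer may know the rates at which he or she is willing to trade at the current bundle without having any ranking of distant bundles in mind. Such a consumer is described by a vector field $g$ of {\bf subjective values}, and trades until $g$ is proportional to the price vector. When can this behavior be explained by utility maximization?

Theorem 1 of Hosoya (2024) answers this question for every locally Lipschitz $g$. Two conditions are involved. The {\bf weak weak axiom} is a consistency requirement on pairs of bundles, and corresponds to the maximization of a possibly intransitive preference. {\bf Ville's axiom} excludes closed paths of constant improvement, and corresponds to the existence of a function whose level sets are orthogonal to $g$. Together they characterize utility maximization. The original proof is long, because it draws indifference curves in every plane through the origin and must then show that these curves fit together into smooth hypersurfaces.

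The purpose of this paper is to give a simpler proof, in which the hypersurfaces are obtained directly. Consider all bundles that can be reached from $x$ through finitely many improving line segments, and let $d_x(y)$ be the factor by which $y$ must be divided to lie on the boundary of this set. If $g$ is scaled so that $g(y)\cdot y=1$, a first-order estimate gives
\[\nabla d_x(y)=g\big(y/d_x(y)\big).\]
Thus a global $C^1$ solution of the integrability problem is available from the start. The utility function is $u(x)=1/d_x(v)$, where $v$ is a reference bundle. Its properties follow by restricting the above equation to a line segment, where it becomes a scalar ordinary differential equation.

Section 2 fixes the terminology, and Section 3 states the theorem. In Section 4 we compare the proof with earlier work and identify the ideas borrowed from it. Section 5 concludes, and Section 6 contains the proofs.

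\section{Notation and Definitions}
Let $n\ge 2$, and let the consumption set be $\Omega=\mathbb{R}^n_{++}$. The notation $x\gg y$ means that $x_i>y_i$ for every $i$, and $[x,y]$ is the closed line segment joining $x$ and $y$. Whenever we write $C^k$, we mean $k\ge 1$.

Given a binary relation $\succsim$ on $\Omega$, let $x\succ y$ mean that $x\succsim y$ holds and $y\succsim x$ fails. The relation is {\bf complete} if any two bundles are comparable, and is a {\bf weak order} if it is also transitive. It satisfies the {\bf LNST condition} if, whenever $x\succsim y$, every neighborhood of $x$ contains some $z$ with $z\succ y$. For $p\in\mathbb{R}^n_+\setminus\{0\}$ and $m>0$, put
\begin{align*}
\Delta(p,m)&=\{x\in\Omega\mid p\cdot x\le m\},\\
f^{\succsim}(p,m)&=\{x\in\Delta(p,m)\mid \text{no }y\in\Delta(p,m)\text{ satisfies }y\succ x\}.
\end{align*}
A function $u:\Omega\to\mathbb{R}$ {\bf represents} the relation defined by $u(x)\ge u(y)$, whose demand is denoted by $f^u$. We call $u$ {\bf increasing} if $u(x)>u(y)$ whenever $x\gg y$.

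Since $\Omega$ is open, demand may be empty. As in Hosoya (2024), a demand $f$ is {\bf single-valued} if each $f(p,m)$ has at most one element. It satisfies the {\bf weak axiom of revealed preference} if $x\in f(p,m)$, $y\in f(p',m')$, $x\ne y$, and $p\cdot y\le m$ together imply $p'\cdot x>m'$.

\section{Main Result}
Let $g:\Omega\to\mathbb{R}^n_+\setminus\{0\}$ be the field of subjective values. The bundles at which the consumer stops trading form the set
\[f^g(p,m)=\{x\in\Omega\mid p\cdot x=m\text{ and }g(x)=\lambda p\text{ for some }\lambda>0\}.\]
The theorem concerns three axioms on $g$.
\begin{itemize}
\item The {\bf weak weak axiom}: $g(x)\cdot y\le g(x)\cdot x$ implies $g(y)\cdot x\ge g(y)\cdot y$.
\item The {\bf weak axiom}: $g(x)\cdot y\le g(x)\cdot x$ and $x\ne y$ imply $g(y)\cdot x>g(y)\cdot y$.
\item {\bf Ville's axiom}: no piecewise $C^1$ curve $c:[0,T]\to\Omega$ with $c(0)=c(T)$ satisfies $g(c(t))\cdot\dot c(t)>0$ at every $t$ where $\dot c(t)$ exists.
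\end{itemize}
A function $u:\Omega\to\mathbb{R}$ has {\bf property (F)} if it is increasing and locally Lipschitz, and each of its nonempty level sets is an $n-1$ dimensional $C^1$ submanifold of $\mathbb{R}^n$ whose tangent space at each point $x$ is orthogonal to $g(x)$.

\begin{thm}[Hosoya, 2024, Theorem 1]\label{THM1}
Let $g:\Omega\to\mathbb{R}^n_+\setminus\{0\}$ be locally Lipschitz.
\begin{enumerate}[I)]
\item The weak weak axiom holds if and only if some complete relation $\succsim$ with the LNST condition satisfies $f^g=f^{\succsim}$.

\item Ville's axiom holds if and only if some function has property (F). When it holds, for every $v\in\Omega$ exactly one function $u^g_v$ has property (F) and satisfies $u^g_v(av)=a$ for all $a>0$. If in addition $g$ is $C^k$, then so is $u^g_v$, and $\nabla u^g_v=\lambda g$ for a function $\lambda:\Omega\to\mathbb{R}_{++}$.

\item These conditions are equivalent:
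\begin{enumerate}[1)]
\item the weak weak axiom and Ville's axiom both hold;
\item some quasi-concave function has property (F);
\item $f^g=f^{\succsim}$ for some weak order $\succsim$.
\end{enumerate}
Under these conditions, every $u$ with property (F), including every $u^g_v$, is quasi-concave and satisfies $f^g=f^u$.

\item The weak axiom holds if and only if $f^g$ is single-valued and obeys the weak axiom of revealed preference. Under Ville's axiom, the weak axiom is also equivalent to the strict quasi-concavity of $u^g_v$.
\end{enumerate}
\end{thm}

\noindent
{\bf Remarks on Theorem \ref{THM1}}. Our proof gives slightly more than is stated. First, I) holds for every continuous $g$. The rationalizing relation is
\[x\succsim y\iff\mu(x,y)\le\mu(y,x),\]
where $\mu(x,y)$ is the least factor $a$ such that $y$ is affordable when $ax$ is chosen. Second, it suffices to test Ville's axiom on closed polygons.

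The Lipschitz assumption on $g$ is used only in Lemma \ref{LEM4}. Under Ville's axiom, continuity already yields a $C^1$ hypersurface orthogonal to $g$ through every bundle (Lemma \ref{LEM3}). The Lipschitz assumption makes these hypersurfaces the level sets of a single locally Lipschitz function.

\section{Comparison with Related Literature}
The no-cycle condition is due to Ville (1946). For smooth data, Hurwicz and Richter (1979a, 1979b) proved its equivalence with the classical symmetry conditions, from which Frobenius' theorem gives local utility functions. See Hadjisavvas and Penot (2015) for a more recent treatment of local and global integrability. Theorem \ref{THM1} is global and allows nondifferentiable $g$, and the only earlier proof of it that we know is that of Hosoya (2024).

That proof constructs a binary relation from a planar differential equation, using geometric results of Hosoya (2013) to control the solutions. It obtains the convexity of this relation from Euler approximations, and its transitivity from three perturbed differential equations. The smoothness of the level sets is then derived from Rademacher's theorem, Fubini's theorem, and a lemma on null sets from Hosoya (2021). None of these steps is needed here, nor is any version of Frobenius' theorem. We do retain some elementary parts of Hosoya's argument. Our Lemma \ref{LEM2} is a form of his Lemma 4, proved with a cone in place of a coordinate chart, and our proofs of the ``if'' part of I) and of IV) are essentially his.

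The study of accessible sets goes back to Carath\'eodory (1909) in thermodynamics, and chains of revealed preference go back to Houthakker (1950). The closest precedent for our strategy is Section 3 of Lieb and Yngvason (1999). They assume that accessible sets are convex and have locally Lipschitz tangent planes, and use uniqueness for a differential equation to show that these sets are nested. In II) the accessible sets need not be convex, and their tangent planes have to be derived from $g$.

The distance function and the formula for its gradient are standard in duality theory when a technology or a utility function is given; see Shephard (1953) and Deaton (1979). The point of Lemma \ref{LEM3} is that the formula follows from the absence of cycles, before any utility function is known to exist. Restricting a total differential equation to line segments, and defining utility by evaluating its solutions at a reference point, is the method that Hurwicz and Uzawa (1971) used in price space.

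Reny (2015) and De Pascale and Pegon (2025, 2026) construct quasi-concave utility functions, or quasi-convex potentials, from conditions that exclude finite cycles of revealed preference. The 2025 paper treats locally Lipschitz nonvanishing fields by means of ascending paths. These existence theorems are related to III), but do not assert property (F). Their hypotheses also force a convexity that is absent from II).

Finally, Shafer (1974) represented intransitive preferences by skew-symmetric functions, and our $\mu(y,x)-\mu(x,y)$ is a function of this kind. Kim and Richter (1986) and Quah (2006) give other rationalizations of weak axioms without transitivity.

\section{Conclusion}
We have derived Hosoya's characterization of utility maximization from one gradient formula and the standard theory of a scalar differential equation. The part that does not involve transitivity needs no differential equation and extends to continuous subjective values. The other theorems of Hosoya (2024), on stability, on differential forms of the axioms, and on his particular binary relation, lie outside the scope of this paper.

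\section{Proofs}
\subsection{Mathematical Preliminary}
Besides elementary calculus and the implicit function theorem, we use only the following textbook result.\footnote{See Chapters II and V of Hartman (1982), or Chapter 2 of Teschl (2012). The monotonicity in $b$ holds because two different solutions of a scalar equation cannot meet.}

\begin{fact}\label{FACT1}
Let $F(t,r,y)$ be a locally Lipschitz real-valued function on an open subset of $\mathbb{R}\times\mathbb{R}\times\mathbb{R}^n$. For each $(0,b,y)$ in this set, every solution of
\[\dot r(t)=F(t,r(t),y),\qquad r(0)=b\]
is a restriction of a unique nonextendable solution $r(t;b,y)$. As a function of $(t,b,y)$, the latter has an open domain, is locally Lipschitz, and is strictly increasing in $b$. If $F$ is $C^k$, then so is $r$, and
\[\frac{\partial r}{\partial b}(t;b,y)=\exp\int_0^t\frac{\partial F}{\partial r}(s,r(s;b,y),y)\,ds>0.\]
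\end{fact}

Dividing $g(x)$ by the positive number $g(x)\cdot x$ preserves its regularity and does not affect any assertion of the theorem. We therefore assume from now on that
\[g(x)\cdot x=1\quad\text{for all }x\in\Omega.\]
Then
\begin{equation}\label{DEM}
x\in f^g(p,m)\iff g(x)=p/m,
\end{equation}
and the weak weak axiom, in contrapositive form, reads
\begin{equation}\label{WWA}
g(x)\cdot y<1\ \Rightarrow\ g(y)\cdot x>1.
\end{equation}

We write $x\nearrow y$, and call the segment from $x$ to $y$ {\bf improving}, if
\[g(z)\cdot(y-x)>0\quad\text{for all }z\in[x,y].\]
The relation $\nearrow$ is open in $\Omega^2$ by the continuity of $g$, and $x\ll y$ implies $x\nearrow y$. A {\bf chain} from $x_0$ to $x_\ell$ is a sequence $x_0\nearrow x_1\nearrow\dots\nearrow x_\ell$ with $\ell\ge1$. We call $\nearrow$ {\bf acyclic} if there is no chain from a point to itself.

\subsection{Proof of Fundamental Lemmas}
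The first lemma reduces rationalization to the following condition on a relation $\succsim$:
\begin{equation}\label{R}\tag{R}
g(x)\cdot y\le1\ \Rightarrow\ x\succsim y,\qquad g(x)\cdot y<1\ \Rightarrow\ x\succ y.
\end{equation}

\begin{lem}\label{LEM1}
If $\succsim$ satisfies (\ref{R}), then the weak weak axiom holds and $f^g=f^{\succsim}$. Conversely, if $f^g=f^{\succsim}$, where $\succsim$ is complete and either is transitive or satisfies the LNST condition, then (\ref{R}) holds.
\end{lem}

\begin{proof}
Assume (\ref{R}). Then (\ref{WWA}) holds because $x\succ y$ excludes $y\succsim x$, and $f^g(p,m)\subset f^{\succsim}(p,m)$ by (\ref{DEM}). Let $x\in\Delta(p,m)\setminus f^g(p,m)$. If $p\cdot x<m$, put $w=x$. If $p\cdot x=m$, then $g(x)$ is not a multiple of $p$, and we let $w$ be its orthogonal projection onto $p^\perp$. In both cases $g(x)\cdot w>0$. For small $t>0$, the point $y=x+tw$ lies in $\Delta(p,m)$ and $g(y)\cdot x=1-t\,g(y)\cdot w<1$. Hence $y\succ x$, and $x\notin f^{\succsim}(p,m)$.

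For the converse, we have $x\in f^g(g(x),1)=f^{\succsim}(g(x),1)$, so completeness gives the first half of (\ref{R}). Suppose that $g(x)\cdot y<1$ and $y\succsim x$. The LNST condition would give $z\succ x$ with $g(x)\cdot z<1$, contrary to the first half. Transitivity would give $y\in f^{\succsim}(g(x),1)=f^g(g(x),1)$, contrary to $g(x)\cdot y<1$.
\end{proof}

\begin{lem}\label{LEM2}
Let $u$ have property (F), and let $c:[0,T]\to\Omega$ be a continuous curve such that, for all but finitely many $t$, $\dot c(t)$ exists and $g(c(t))\cdot\dot c(t)>0$. Then $u\circ c$ is strictly increasing. In particular, Ville's axiom holds, and $x\nearrow y$ implies $u(x)<u(y)$.
\end{lem}

\begin{proof}
After subdividing, we may assume that no exceptional time lies in $]0,T[$. Fix $t\in\,]0,T[$ and put $x=c(t)$. Take $\varepsilon>0$ so small that the open convex cone
\[K=\{h\in\mathbb{R}^n\mid g(x)\cdot h>\varepsilon\|h\|\}\]
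contains both $x$ and $\dot c(t)$. By property (F), the points $x+h$ of the level set through $x$ satisfy $g(x)\cdot h=o(\|h\|)$ as $h\to0$. Hence, for small $\delta>0$, the convex set $V=\{x+h\mid h\in K,\ \|h\|<\delta\}\subset\Omega$ does not meet this level set. It contains $ax$ for some $a>1$, and $u(ax)>u(x)$. By connectedness, $u>u(x)$ on $V$.

For all small $s>0$ we have $c(t+s)\in V$, and so $u(c(t+s))>u(c(t))$. Thus, on any compact subinterval of $]0,T[$, the maximum of $u\circ c$ is attained only at the right endpoint. It follows that $u\circ c$ is strictly increasing on $]0,T[$, and by continuity on $[0,T]$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{LEM3}
Suppose that $\nearrow$ is acyclic. For each $x\in\Omega$ there is a $C^1$ function $d_x:\Omega\to\mathbb{R}_{++}$, homogeneous of degree one, such that
\begin{equation}\label{GRAD}
d_x(x)=1,\qquad\nabla d_x(y)=g\big(y/d_x(y)\big)\quad\text{for all }y\in\Omega.
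\end{equation}
Moreover, $d_x(y)>1$ if and only if there is a chain from $x$ to $y$.
\end{lem}

\begin{proof}
Let $A$ be the set of endpoints of chains from $x$. This set is open, it does not contain $x$, and
\begin{equation}\label{UP}
z\in A,\ z\nearrow w\ \Rightarrow\ w\in A.
\end{equation}
It contains every $y\gg x$ and, by (\ref{UP}), no $y\ll x$. Therefore, for each $y\in\Omega$, the set $\{a>0\mid y/a\in A\}$ is nonempty, bounded, and open, and by (\ref{UP}) it is an interval $]0,d(y)[$. The function $d_x=d$ so defined is homogeneous of degree one, $d(x)=1$, and $A=\{y\mid d(y)>1\}$.

Let $d(z)=1$ and $p=g(z)$. We claim that $d$ is differentiable at $z$ with gradient $p$. Fix $\varepsilon>0$, and for small $h\ne0$ define
\[a_\pm=1+p\cdot h\pm\varepsilon\|h\|,\qquad w_\pm=\frac{z+h}{a_\pm}.\]
Since $p\cdot z=1$, the vectors $e_\pm=a_\pm(w_\pm-z)=h-(p\cdot h\pm\varepsilon\|h\|)z$ satisfy
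\[p\cdot e_\pm=\mp\varepsilon\|h\|,\qquad\|e_\pm\|\le M\|h\|,\]
where $M=1+(\|p\|+\varepsilon)\|z\|$. If $h$ is small enough, both $w_\pm$ lie in a ball around $z$ on which $\|g-p\|<\varepsilon/M$. On this ball $g\cdot e_+<0<g\cdot e_-$, and so
\[w_+\nearrow z\nearrow w_-.\]
Because $z\notin A$, (\ref{UP}) gives $w_+\notin A$. Because $bz\in A$ and $bz\nearrow w_-$ for $b>1$ close to $1$, it also gives $w_-\in A$. By homogeneity, $a_-<d(z+h)\le a_+$. Hence
\[|d(z+h)-1-p\cdot h|\le\varepsilon\|h\|,\]
which proves the claim. By homogeneity again, $d$ is differentiable everywhere and satisfies (\ref{GRAD}). In particular $d$ is continuous, and then (\ref{GRAD}) shows that it is $C^1$.
\end{proof}

\begin{lem}\label{LEM4}
Suppose that $\nearrow$ is acyclic, and let $v\in\Omega$. Then $u(x)=1/d_x(v)$ is the unique function with property (F) such that $u(av)=a$ for all $a>0$. If $g$ is $C^k$, then $u$ is $C^k$ and $\nabla u=\lambda g$ with $\lambda>0$.
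\end{lem}

\begin{proof}
Apply Fact \ref{FACT1} to
\[F(t,r,y)=g\left(\frac{(1-t)y+tv}{r}\right)\cdot(v-y)\]
on the open set where $r>0$, $y\in\Omega$, and $(1-t)y+tv\in\Omega$. By (\ref{GRAD}), the function $t\mapsto d_x((1-t)y+tv)$ is a solution on $[0,1]$. Hence, for all $x,y\in\Omega$,
\begin{equation}\label{KEY}
\frac1{u(x)}=r(1;d_x(y),y),\qquad\text{and in particular}\qquad\frac1{u(y)}=r(1;1,y).
\end{equation}
The second identity shows that $u$ is locally Lipschitz, and $C^k$ if $g$ is. Since $r$ is strictly increasing in its initial value, comparing the two identities shows that
\begin{equation}\label{SIGN}
u(y)-u(x)\ \text{ has the same sign as }\ d_x(y)-1.
\end{equation}
Thus $u(y)>u(x)$ exactly when there is a chain from $x$ to $y$, and in particular $u$ is increasing. Also by (\ref{SIGN}), the level set of $u$ through $x$ is $\{y\mid d_x(y)=1\}$, on which $\nabla d_x=g\ne0$. By the implicit function theorem, $u$ has property (F). Homogeneity gives $d_{ay}(y)=1/a$ for all $y\in\Omega$ and $a>0$, and so $u(av)=a$.

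Let $\tilde u$ be any function with property (F) and $\tilde u(av)=a$ for all $a>0$. If $0<a<u(x)<b$, there are chains from $av$ to $x$ and from $x$ to $bv$, and Lemma \ref{LEM2} gives $a<\tilde u(x)<b$. Hence $\tilde u=u$.

Finally, let $g$ be $C^k$. The vector $\nabla u(y)$ is normal to the level set through $y$, so it equals $\lambda(y)g(y)$ with $\lambda(y)=\nabla u(y)\cdot y$. Taking $x=ay$ in (\ref{KEY}) gives $1/u(ay)=r(1;1/a,y)$. Differentiating at $a=1$, we obtain
\[\lambda(y)=u(y)^2\,\frac{\partial r}{\partial b}(1;1,y)>0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{THM1}}
{\bf Proof of I)}. The ``if'' part follows from Lemma \ref{LEM1}. Conversely, assume the weak weak axiom, and define
\[\mu(x,y)=\inf\{a>0\mid g(ax)\cdot y\le1\}.\]
The inequality in braces holds when $ax\gg y$ and fails when $ax\ll y$, so $0<\mu(x,y)<\infty$. Let $x\succsim y$ mean that $\mu(x,y)\le\mu(y,x)$. This relation is complete. If $x\succsim y$ and $b>1$, the definition of $\mu$ gives
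\[\mu(bx,y)=\mu(x,y)/b<\mu(y,x)\le\mu(y,bx).\]
Thus $bx\succ y$, and the LNST condition holds.

Now let $g(x)\cdot y\le1$. For $0<a<1$ we have $g(x)\cdot ay<1$, and hence $g(ay)\cdot x>1$ by (\ref{WWA}). Therefore
\[\mu(x,y)\le1\le\mu(y,x).\]
If $g(x)\cdot y<1$, the first inequality is strict by the continuity of $g$. So (\ref{R}) holds, and $f^g=f^{\succsim}$ by Lemma \ref{LEM1}.

\medskip\noindent
{\bf Proof of II)}. Ville's axiom implies that $\nearrow$ is acyclic, since a chain from a point to itself traces a closed curve of the forbidden kind. Acyclicity yields a function with property (F) by Lemma \ref{LEM4}, and such a function yields Ville's axiom by Lemma \ref{LEM2}. These three conditions are therefore equivalent. The assertions on $u^g_v$ are contained in Lemma \ref{LEM4}.

\medskip\noindent
{\bf Proof of III)}. Let $u$ have property (F). We first show the equivalence of
\begin{enumerate}[(a)]
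\item the weak weak axiom,
\item the quasi-concavity of $u$,
\item condition (\ref{R}) for the weak order represented by $u$.
\end{enumerate}
Let $g(x)\cdot y<1$, that is, $g(x)\cdot(x-y)>0$. Under (a), every $z\in[y,x]\setminus\{x\}$ satisfies $g(x)\cdot z<1$, and hence $g(z)\cdot(x-z)>0$ by (\ref{WWA}). Thus $y\nearrow x$, and $u(y)<u(x)$ by Lemma \ref{LEM2}. Under (b), choose $z\in[y,x]\setminus\{x\}$ so close to $x$ that $z\nearrow x$. Then $u(x)>u(z)\ge\min\{u(x),u(y)\}$, and again $u(y)<u(x)$. If only $g(x)\cdot y\le1$, we apply this conclusion to $ay$ and let $a\uparrow1$ to get $u(y)\le u(x)$. So each of (a) and (b) implies (c).

Conversely, (c) implies (a) by Lemma \ref{LEM1}. It implies (b) because $g(z)\cdot z=1$ gives
\begin{equation}\label{END}
\min\{g(z)\cdot x,\ g(z)\cdot y\}\le1\quad\text{for all }z\in[x,y].
\end{equation}

Together with II), this proves that 1) and 2) are equivalent. Under these conditions, every $u$ with property (F) satisfies (b) and (c), so $f^g=f^u$ by Lemma \ref{LEM1}, and 3) holds.

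Finally, assume 3). Lemma \ref{LEM1} gives (\ref{R}) and the weak weak axiom. If $x\nearrow y$, then $g(y)\cdot x<1$, and so $y\succ x$. Since $\succ$ is transitive and irreflexive, $\nearrow$ is acyclic. By the proof of II), Ville's axiom holds.

\medskip\noindent
{\bf Proof of IV)}. By (\ref{DEM}), the weak axiom of revealed preference for $f^g$ says that $x\ne y$ and $g(x)\cdot y\le1$ imply $g(y)\cdot x>1$. This is the weak axiom for $g$. It excludes $g(x)=g(y)$ for $x\ne y$, so it also makes $f^g$ single-valued. This proves the first assertion.

Now assume Ville's axiom and put $u=u^g_v$. Suppose that either the weak axiom holds or $u$ is strictly quasi-concave. Then $f^g=f^u$ by III), and in both cases this demand is single-valued. Hence $f^u(g(z),1)=\{z\}$ for every $z$, that is,
\begin{equation}\label{STRICT}
g(z)\cdot w\le1,\ w\ne z\ \Rightarrow\ u(w)<u(z).
\end{equation}
It remains to observe that (\ref{STRICT}) implies both properties. With (\ref{END}), it gives $u(z)>\min\{u(x),u(y)\}$ whenever $z\in[x,y]\setminus\{x,y\}$, which is strict quasi-concavity. It also shows that $g(x)\cdot y\le1$ and $g(y)\cdot x\le1$ cannot both hold for $x\ne y$, which is the weak axiom. \hfill$\blacksquare$

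\section*{References}
\begin{description}
\item{[1]} Carath\'eodory, C.: Untersuchungen \"uber die Grundlagen der Thermodynamik. Math. Ann. 67, 355--386 (1909)

\item{[2]} Deaton, A.: The distance function in consumer behaviour with applications to index numbers and optimal taxation. Rev. Econ. Stud. 46, 391--405 (1979)

\item{[3]} De Pascale, L., Pegon, P.: A Rockafellar theorem for cyclically quasi-monotone maps: the regular non-vanishing case. arXiv:2507.09437 (2025)

\item{[4]} De Pascale, L., Pegon, P.: The quasi-convex Rockafellar theorem. arXiv:2610.20542 (2026)

\item{[5]} Hadjisavvas, N., Penot, J.-P.: Revisiting the problem of integrability in utility theory. Optimization 64, 2495--2509 (2015)

\item{[6]} Hartman, P.: Ordinary Differential Equations, 2nd ed. Birkh\"auser, Boston (1982)

\item{[7]} Hosoya, Y.: Measuring utility from demand. J. Math. Econ. 49, 82--96 (2013)

\item{[8]} Hosoya, Y.: Consumer optimization and a first-order PDE with a non-smooth system. Oper. Res. Forum 2:66 (2021)

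\item{[9]} Hosoya, Y.: The relationship between consumer theories with and without utility maximization. arXiv:2404.10931 (2024)

\item{[10]} Houthakker, H. S.: Revealed preference and the utility function. Economica 17, 159--174 (1950)

\item{[11]} Hurwicz, L., Richter, M. K.: An integrability condition with applications to utility theory and thermodynamics. J. Math. Econ. 6, 7--14 (1979a)

\item{[12]} Hurwicz, L., Richter, M. K.: Ville axioms and consumer theory. Econometrica 47, 603--620 (1979b)

\item{[13]} Hurwicz, L., Uzawa, H.: On the integrability of demand functions. In: Chipman, J. S., et al. (Eds.) Preferences, Utility and Demand, pp. 114--148. Harcourt Brace Jovanovich, New York (1971)

\item{[14]} Kim, T., Richter, M. K.: Nontransitive-nontotal consumer theory. J. Econ. Theory 38, 324--363 (1986)

\item{[15]} Lieb, E. H., Yngvason, J.: The physics and mathematics of the second law of thermodynamics. Phys. Rep. 310, 1--96 (1999)

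\item{[16]} Quah, J. K.-H.: Weak axiomatic demand theory. Econ. Theory 29, 677--699 (2006)

\item{[17]} Reny, P. J.: A characterization of rationalizable consumer behavior. Econometrica 83, 175--192 (2015)

\item{[18]} Shafer, W. J.: The nontransitive consumer. Econometrica 42, 913--919 (1974)

\item{[19]} Shephard, R. W.: Cost and Production Functions. Princeton University Press, Princeton (1953)

\item{[20]} Teschl, G.: Ordinary Differential Equations and Dynamical Systems. American Mathematical Society, Providence (2012)

\item{[21]} Ville, J.: Sur les conditions d'existence d'une oph\'elimit\'e totale et d'un indice du niveau des prix. Annales de l'Universit\'e de Lyon, Sec. A(3), 32--39 (1946)
\end{description}

\end{document}
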